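\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Manin's conjecture in bidegree $(1,d)$]{Manin's conjecture for smooth diagonal hypersurfaces of bidegree $(1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11P55, 14G05}
\keywords{Bihomogeneous varieties, Manin's conjecture, Waring's problem}

\begin{document}

\begin{abstract}
We prove Manin's conjecture, with Peyre's constant and a power saving, for the varieties $x_0y_0^d+\dots+x_ny_n^d=0$ for all $d\geq3$ and $n\geq d^2$. We show that the dimension required is, up to a bounded amount, the critical exponent for the moments of Weyl sums of degree $d$. The method applies to all smooth diagonal hypersurfaces of bidegree $(1,d)$ in $\mathbb{P}^m\times\mathbb{P}^n$ with $2\leq m\leq n$ and $n\geq 3d^2/2$.
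\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $d\geq2$ and $2\leq m\leq n$ with $n\geq d$. Let $L_0,\dots,L_n\in\mathbb{Z}[x_0,\dots,x_m]$ be linear forms, any $m+1$ of which are linearly independent. We study the hypersurface $V\subset\mathbb{P}^m\times\mathbb{P}^n$ with equation
\begin{equation}\label{equation V}
L_0(\x)y_0^d+\dots+L_n(\x)y_n^d=0.
\end{equation}
We also write the left-hand side as $\x\cdot\F(\y)$, where $\F=(F_0,\dots,F_m)$. At a singular point, at most $m$ of the $y_i$ would be non-zero and the form $\sum_iy_i^dL_i$ would vanish identically. This is impossible, so $V$ is a smooth Fano variety. The basic example, with $m=n$, is
\begin{equation*}
V_d^n:\quad x_0y_0^d+\dots+x_ny_n^d=0.
\end{equation*}

Let $|\cdot|$ be the supremum norm. A rational point represented by primitive integral vectors has anticanonical height
\begin{equation*}
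\mathbf{H}(\x,\y)=|\x|^m|\y|^{n+1-d}.
\end{equation*}
Let $U\subset V$ be the open set on which $\F(\y)\neq\mathbf{0}$ and $L_i(\x)y_i\neq0$ for every $i$. For $V_d^n$ this is the set $U_d^n$ on which no coordinate vanishes. Let $N_{U,\mathbf{H}}(B)$ count the points of $U(\mathbb{Q})$ of height at most $B$. The conjectures of Manin \cite{FMT} and Peyre \cite{Peyre} lead one to expect, at least for large $n$, that
\begin{equation}\label{Manin}
N_{U,\mathbf{H}}(B)\sim c_{V,\mathbf{H}}B\log B,
\end{equation}
where $c_{V,\mathbf{H}}>0$ is Peyre's constant.

Le Boudec \cite{LB} found the order of magnitude of the counting function for $V_2^2$. He asked how small $n$ may be taken in terms of $d$ in the study of $V_d^n$, and remarked that the circle method was expected to need $n$ exponential in $d$. That is indeed the range of the general theorems of Schindler \cite{Schindler} and Mignot \cite{Mignot}.

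Most later work concerns $d=2$. Browning and Heath-Brown \cite{BHB} settled the case of $V_2^3$, where a thin set has to be removed, and Wang \cite{Wang} treated $V_2^n$ for $n\geq6$. Hochfilzer \cite{Hochfilzer} considered non-diagonal equations in more variables. For \eqref{equation V} with $d=2$ and $n=3$, see Bonolis, Browning and Huang \cite{BBH} when $m=1$, and Browning and Verzobio \cite{BV} when $m=2$. In higher degree, the closest result is that of Blomer and Br\"udern \cite{BB}. They handle diagonal equations in which all the variables have the same exponent, and these define singular varieties when the exponent is at least $2$. For $d\geq3$, we know of no earlier proof of \eqref{Manin} for $V_d^n$ with $n$ subexponential in $d$.

We answer Le Boudec's question in terms of a classical quantity. Say that a real number $t\geq2$ is \emph{admissible} if, for every $\eps>0$ and $Y\geq1$,
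\begin{equation}\label{admissible}
\int_0^1\Big|\sum_{1\leq y\leq Y}e(\alpha y^d)\Big|^t\D\alpha\ll_\eps Y^{t-d+\eps}.
\end{equation}
Comparison with the second moment shows that $t\geq2d$, and $2d$ is conjectured to be admissible.

\begin{theorem}\label{Main Theorem}
Assume that $t$ is admissible and that
\begin{equation}\label{condition}
\frac1{m+1}+\frac t{n+1}<1.
\end{equation}
Then there are $c'\in\mathbb{R}$ and $\delta>0$ such that
\begin{equation*}
N_{U,\mathbf{H}}(B)=c_{V,\mathbf{H}}B\log B+c'B+O(B^{1-\delta}).
\end{equation*}
\end{theorem}

For $V_d^n$, condition \eqref{condition} reads $n>t$. Following the proof of the main conjecture in Vinogradov's mean value theorem \cite{BDG,Wooley}, Wooley \cite[Corollary 14.7]{Wooley} showed that
\begin{equation*}
t_d=d(d-1)+\min_{0\leq j<d}\frac{2d+j(j-1)}{j+1}
\end{equation*}
is admissible, the minimum being over integers $j$. We have $t_2=4$, and $t_d<d^2$ for $d\geq3$.

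\begin{corollary}
The conclusion of Theorem \ref{Main Theorem} holds unconditionally for $V_d^n$ whenever $n>t_d=d^2-d+O(d^{1/2})$, and in particular whenever $d\geq3$ and $n\geq d^2$. It holds for every $V$ as above whenever $n\geq3d^2/2$.
\end{corollary}

Our second theorem has two parts. The first is a converse to Theorem \ref{Main Theorem}. The second gives a one-sided form of \eqref{Manin} with $n$ linear in $d$.

\begin{theorem}\label{Second Theorem}
Let $V=V_d^n$ with $n$ odd.
\begin{enumerate}
\item[(i)] If $N_{U,\mathbf{H}}(B)\ll_\eps B^{1+\eps}$ for every $\eps>0$, then $n+1$ is admissible.
\item[(ii)] If $n>2d$, then
\begin{equation*}
\limsup_{B\to\infty}\frac{N_{U,\mathbf{H}}(B)}{B\log B}\geq c_{V,\mathbf{H}}.
\end{equation*}
\end{enumerate}
\end{theorem}

Thus, if $t_d^*$ is the infimum of the admissible exponents, then \eqref{Manin} holds on $U_d^n$ for every $n>t_d^*$ and fails on $U_d^n$ for every odd $n<t_d^*-1$. For this open set, the gap that remains between $2d$ and $d^2$ is precisely the one in Waring's problem. We make no claim that smaller open sets obey the same restriction. Our method does not reach low-dimensional cases such as $V_2^2$, or the variety $V_3^3$ of Batyrev and Tschinkel \cite{BT}.

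We now outline the proof. There should be about $X^mY^{n+1-d}$ solutions with $|\x|\leq X$ and $|\y|\leq Y$. Applying \eqref{admissible} for each $\x$ loses a factor $X$, since this estimate does not see the size of the coefficients. Summing over $\x$ first, one is led instead to count the $\y$ for which $\alpha\F(\y)$ lies in a box of side about $1/X$ modulo~$1$.

We combine the two approaches through a stopping time, in the manner of Calder\'on and Zygmund. If such a box holds too many points, we pass to the coarsest scale $1/T$ at which there is an excess. Only at this scale do we use \eqref{admissible}. The passage from $1/T$ back to $1/X$ is then made by integrating over $\alpha$, which gains a factor $T/X$. This is the content of lemmas \ref{stopping} and \ref{key}. The argument is akin to Davenport's shrinking lemma and to Rydin Myerson's use of level sets \cite{RM}. The way in which we pass from boxes to the height is modelled on \cite{BB}.

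\subsection{Notation}

We put $r=m+1$, $s=n+1$ and $b=s-d$. We write $e(u)=e^{2\pi iu}$, and $\|\cdot\|$ for the distance to the nearest integral point. We fix $\lambda\geq1$ such that $|L_i(\x)|\leq\lambda|\x|$ for all $i$. The letters $\delta$ and $D$ denote small and large positive constants, which may change from one statement to another. They depend only on the equation \eqref{equation V} and on $t$. Implied constants may also depend on $\eps$.

For real $X,Y\geq1$, we set
\begin{align*}
\mathcal{X}&=\{\x\in\mathbb{Z}^r:|\x|\leq X,\ L_0(\x)\cdots L_n(\x)\neq0\},\\
\mathcal{B}&=\{\y\in\mathbb{Z}_{\neq0}^s:|\y|\leq Y\},\\
\mathcal{Y}&=\{\y\in\mathcal{B}:\F(\y)\neq\mathbf{0}\},
\end{align*}
and $Z=\#(\mathcal{B}\smallsetminus\mathcal{Y})$. The number of solutions of \eqref{equation V} in $\mathcal{X}\times\mathcal{Y}$ is
\begin{equation*}
R(X,Y)=\int_0^1S(\alpha)\D\alpha,\qquad\text{where}\qquad S(\alpha)=\sum_{\x\in\mathcal{X}}\sum_{\y\in\mathcal{Y}}e(\alpha\,\x\cdot\F(\y)).
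\end{equation*}
Let $P=\min\{X,Y\}$ and $Q=P^{1/10}$. We denote by $\mathfrak{M}\subset\mathbb{R}/\mathbb{Z}$ the union of the arcs
\begin{equation*}
\Big|\alpha-\frac aq\Big|\leq\frac Q{XY^d},\qquad q\leq Q,\quad\gcd(a,q)=1,
\end{equation*}
and by $\mathfrak{m}$ its complement. Whenever these sets appear, $P$ is assumed to be large enough. In particular, the arcs are disjoint.

\section{Weyl sums and points in boxes}\label{Weyl section}

Throughout this section, $t$ is admissible and satisfies \eqref{condition}. We set
\begin{equation*}
\kappa=\max\{1,tr/s\},\qquad\gamma(\alpha)=\frac1{2Y}\Big|\sum_{0<|y|\leq Y}e(\alpha y^d)\Big|.
\end{equation*}
Since $\gamma\leq1$ and $\kappa s/r\geq t$, our assumptions give
\begin{equation}\label{kappa}
1\leq\kappa<m\qquad\text{and}\qquad\int_0^1\gamma(\alpha)^{\kappa s/r}\D\alpha\ll Y^{-d+\eps}.
\end{equation}

\subsection{Preliminary lemmas}

We use Weyl's inequality in the following form \cite[Lemma~4.4]{GT}.

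\begin{lemma}\label{Weyl}
If $\Delta\geq2$ and $\gamma(\alpha)\geq1/\Delta$, then $\|q\alpha\|\leq\Delta^DY^{-d}$ for some integer $1\leq q\leq\Delta^D$.
\end{lemma}

The independence of the linear forms enters through a standard inequality.

\begin{lemma}\label{Holder}
For every function $\phi:\mathbb{Z}\to\mathbb{R}_{\geq0}$ and every $j$, we have
\begin{align*}
\sum_{\x\in\mathbb{Z}^r}\prod_{i}\phi(L_i(\x))&\leq\Big(\sum_h\phi(h)^{s/r}\Big)^r,\\
\sum_{\substack{\x\in\mathbb{Z}^r\\L_j(\x)=0}}\prod_{i\neq j}\phi(L_i(\x))&\leq\Big(\sum_h\phi(h)^{n/m}\Big)^m.
\end{align*}
Up to a constant factor, the first inequality also holds over $\mathbb{Z}/q\mathbb{Z}$, uniformly in $q$, and over $\mathbb{R}$ with integrals in place of sums.
\end{lemma}

\begin{proof}
Let $I$ run over the $s$ cyclic shifts of $\{0,\dots,m\}$ modulo $s$. Each index lies in $r$ of them, so the inequality of arithmetic and geometric means gives
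\begin{equation*}
\prod_i\phi(L_i(\x))\leq\frac1s\sum_I\prod_{i\in I}\phi(L_i(\x))^{s/r}.
\end{equation*}
Each map $\x\mapsto(L_i(\x))_{i\in I}$ has non-zero determinant. It is therefore injective over $\mathbb{Z}$, invertible over $\mathbb{R}$, and has bounded fibres modulo $q$. This proves the first inequality and its variants. The second is obtained in the same way, because any $m$ of the $n$ remaining forms are independent on the hyperplane $L_j=0$.
\end{proof}

For $T\geq1$, we introduce
\begin{equation*}
G_T(\alpha)=\sum_{1\leq h\leq\lambda T}\gamma(h\alpha)^{s/r}.
\end{equation*}
As $n/m\geq s/r$, lemma \ref{Holder} shows that
\begin{align}
\sum_{\substack{|\x|\leq T\\L_0(\x)\cdots L_n(\x)\neq0}}\Big|\sum_{\y\in\mathcal{B}}e(\alpha\,\x\cdot\F(\y))\Big|&\ll Y^sG_T(\alpha)^r,\label{generic}\\
\sum_{\substack{|\x|\leq T\\L_0(\x)\cdots L_n(\x)=0}}\Big|\sum_{\y\in\mathcal{B}}e(\alpha\,\x\cdot\F(\y))\Big|&\ll Y^s(1+G_T(\alpha))^m.\label{special}
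\end{align}
Moreover, H\"older's inequality and \eqref{kappa} yield
\begin{equation}\label{moment G}
\int_0^1G_T(\alpha)^\kappa\D\alpha\ll T^\kappa Y^{-d+\eps}.
\end{equation}
The next lemma, which follows by a classical argument of Vinogradov, locates the largest values of $G_T$.

\begin{lemma}\label{large G}
Let $\Delta\geq2$ and $Y\geq\Delta^D$. If $G_T(\alpha)\geq T/\Delta$, then there is an integer $1\leq q\leq\Delta^D$ such that
\begin{equation*}
\|q\alpha\|\leq\frac{\Delta^D}{TY^d}.
\end{equation*}
\end{lemma}

\begin{proof}
At least $T/2\Delta$ integers $1\leq h\leq\lambda T$ satisfy $\gamma(h\alpha)\geq1/(2\lambda\Delta)$. By lemma \ref{Weyl} and the pigeonhole principle, there are $\Delta_1=\Delta^{O(1)}$ and $q_0\leq\Delta_1$ such that
\begin{equation}\label{many h}
\|hq_0\alpha\|\leq\theta,\qquad\text{where }\theta=\Delta_1Y^{-d},
\end{equation}
for at least $T/\Delta_1$ of these $h$. The integer $h=0$ also satisfies \eqref{many h}, so two solutions differ by some $1\leq k\leq\lambda\Delta_1$. Then $\psi=\|kq_0\alpha\|$ is at most $2\theta$, and we may assume that $\psi>0$.

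As $h$ runs through a class modulo $k$, the point $hq_0\alpha$ moves around $\mathbb{R}/\mathbb{Z}$ in steps of length $\psi$. The class thus contains $O((1+T\psi/k)\theta/\psi)$ solutions $1\leq h\leq\lambda T$ of \eqref{many h}. Hence
\begin{equation*}
\frac T{\Delta_1}\ll\frac{k\theta}\psi+T\theta.
\end{equation*}
If $D$ is large enough, the last term is absorbed by the left-hand side. We get $\psi\ll\Delta_1^2\theta/T$, and we take $q=kq_0$.
\end{proof}

We also need to know that the values of $\F$ do not concentrate.

\begin{lemma}\label{small ball}
For $H\geq1$ and $\z\in\mathbb{R}^r$, we have
\begin{equation*}
\#\{\y\in\mathcal{B}:|\F(\y)-\z|\leq H\}\ll Y^{s+\eps}(H/Y^d)^{r/\kappa}.
\end{equation*}
In particular, $Z\ll Y^{s-dr/\kappa+\eps}$.
\end{lemma}

\begin{proof}
The function $u\mapsto\int_{\mathbb{R}}2H\max\{0,1-2H|\beta|\}e(\beta u)\D\beta$ is non-negative, and is $\gg1$ for $|u|\leq H$. Using it in each coordinate, and then using lemma \ref{Holder} over $\mathbb{R}$, we find that the count is
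\begin{equation*}
\ll H^rY^s\int_{|\boldsymbol\beta|\leq1/H}\prod_i\gamma(L_i(\boldsymbol\beta))\D\boldsymbol\beta\ll Y^s\Big(H\int_{|u|\leq\lambda/H}\gamma(u)^{s/r}\D u\Big)^r.
\end{equation*}
By H\"older's inequality and \eqref{kappa}, the expression in brackets is $\ll(HY^{-d+\eps})^{1/\kappa}$.
\end{proof}

\subsection{The key lemma}

Fix a vector $\mathbf{v}\in\mathbb{R}^r$ and a power of two $H\geq1$. All the estimates below are uniform in $\mathbf{v}$ and $H$. For $T\geq1$, let
\begin{equation*}
W_T(\alpha)=W_T(\alpha;\mathbf{v},H)=\#\left\{\y\in\mathcal{B}:\begin{array}{l}H/2<|\F(\y)|\leq H\\\|\alpha\F(\y)-\mathbf{v}\|\leq1/T\end{array}\right\}.
\end{equation*}
With $J=\lceil T/4\rceil$, the function $|J^{-1}\sum_{1\leq j\leq J}e(ju)|^2$ is $\gg1$ for $\|u\|\leq1/T$. Its Fourier coefficients are $O(1/T)$ and are supported in $[-T,T]$. We use it in each coordinate, drop the condition on $|\F(\y)|$, and apply \eqref{generic} and \eqref{special}. This produces a constant $K\geq2^s$ such that
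\begin{equation}\label{Fejer}
W_T(\alpha)\leq KY^sT^{-r}(1+G_T(\alpha))^r.
\end{equation}

We say that $\alpha$ is \emph{heavy at scale $T$} if
\begin{equation*}
W_T(\alpha)>4^rKY^sT^{-r}.
\end{equation*}
No $\alpha$ is heavy at scale $1$, since $\#\mathcal{B}\leq2^sY^s$. Let $X_0$ be the largest power of two not exceeding $X$, and let $\mathcal{E}=\mathcal{E}(\mathbf{v},H)$ be the set of $\alpha\in\mathbb{R}/\mathbb{Z}$ that are heavy at scale $X_0$. We partition $\mathcal{E}$ into sets $\mathcal{E}_T$, with $2\leq T\leq X_0$, according to the least power of two $T$ at which $\alpha$ is heavy.

\begin{lemma}\label{stopping}
We have $G_T\geq1$ on $\mathcal{E}_T$, and
\begin{equation*}
\int_{\mathcal{E}_T}W_{X_0}(\alpha)\D\alpha\ll X^{-1}Y^{b+\eps}T^{\kappa-m}.
\end{equation*}
\end{lemma}

\begin{proof}
Cut $[0,1)$ into intervals of length $1/(TH)$. Let $I$ be one of them that contains a point $\alpha_0\in\mathcal{E}_T$. For $\alpha\in I$ and $|\F(\y)|\leq H$, we have
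\begin{equation}\label{nearby}
|\alpha\F(\y)-\alpha_0\F(\y)|\leq1/T.
\end{equation}
It follows that
\begin{equation*}
W_{T/2}(\alpha)\geq W_T(\alpha_0)>2^rKY^s(T/2)^{-r}.
\end{equation*}
By \eqref{Fejer}, we thus have $G_T\geq G_{T/2}>1$ on the whole of $I$. This proves the first claim. By \eqref{moment G}, it also shows that the intervals meeting $\mathcal{E}_T$ have total length $O(T^\kappa Y^{-d+\eps})$.

Suppose that $\y$ is counted by $W_{X_0}(\alpha)$ for some $\alpha\in I$. By \eqref{nearby}, it is also counted by $W_{T/2}(\alpha_0)$. Since $\alpha_0$ is not heavy at scale $T/2$, there are only $O(Y^sT^{-r})$ such vectors $\y$. For each of them, choose $j$ with $|F_j(\y)|>H/2$. As $\alpha$ runs over $I$, the number $\alpha F_j(\y)$ covers an interval of length at most $1$. Hence the inequality $\|\alpha F_j(\y)-v_j\|\leq1/X_0$ holds on a subset of $I$ of measure at most $4/(X_0H)=4T|I|/X_0$. Therefore
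\begin{equation*}
\int_IW_{X_0}(\alpha)\D\alpha\ll X^{-1}Y^sT^{-m}|I|,
\end{equation*}
and summing over $I$ gives the second claim.
\end{proof}

Since $\kappa<m$, large values of $T$ contribute little. Small values of $T$ account for the main term, and we now show that they are negligible on the minor arcs.

\begin{lemma}\label{key}
We have the bound
\begin{equation*}
\int_{\mathcal{E}\cap\mathfrak{m}}W_{X_0}(\alpha)\D\alpha\ll X^{-1}Y^{b+\eps}Q^{-\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $D$ be as in lemma \ref{large G}, and let $\Delta=Q^\eta$ for a small constant $0<\eta\leq1/D$. By lemma \ref{stopping}, the sets $\mathcal{E}_T$ with $T>\Delta$ contribute $O(X^{-1}Y^{b+\eps}\Delta^{\kappa-m})$ in total.

Now let $\alpha\in\mathcal{E}_T\cap\mathfrak{m}$ with $T\leq\Delta$. Then $G_T(\alpha)\geq1\geq T/\Delta$. By lemma \ref{large G} and the definition of $\mathfrak{m}$, we can write $\alpha=a/q+\beta$ with
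\begin{equation}\label{beta}
0\leq a<q\leq\Delta^D,\qquad\frac Q{XY^d}<|\beta|\leq\frac{\Delta^D}{Y^d}.
\end{equation}
If $\y$ is counted by $W_{X_0}(\alpha)$, then
\begin{equation}\label{z}
|\beta\F(\y)-\z|\leq2/X
\end{equation}
for some $\z\in\mathbf{v}+q^{-1}\mathbb{Z}^r$. As $\F(\y)\ll Y^d$, we have $|\z|\ll\Delta^D$. So there are $\Delta^{O(1)}$ possible triples $(a,q,\z)$, and we fix one of them.

If \eqref{z} holds for some $\beta$ as in \eqref{beta}, then $\F(\y)$ lies within $2Y^d/Q$ of $\mathbb{R}\z$. Put $H_0=\min\{H,Y^d/Q\}$, so that $H_0\geq1$. The points of norm at most $H$ with this property can be covered by $O(H/H_0)$ cubes of side $H_0$. By lemma \ref{small ball}, the number of relevant $\y$ is therefore
\begin{equation*}
\ll\frac H{H_0}Y^{s+\eps}\Big(\frac{H_0}{Y^d}\Big)^{r/\kappa}\leq HY^{b+\eps}Q^{1-r/\kappa}.
\end{equation*}
For each of them, \eqref{z} confines $\beta$ to an interval of length at most $8/(XH)$. The sets $\mathcal{E}_T\cap\mathfrak{m}$ with $T\leq\Delta$ thus contribute
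\begin{equation*}
\ll\Delta^{O(1)}X^{-1}Y^{b+\eps}Q^{1-r/\kappa}.
\end{equation*}
Since $r>\kappa$, the lemma follows on taking $\eta$ small enough.
\end{proof}

\section{The lower bound}

In this section we compute the main term and prove Theorem \ref{Second Theorem}. No mean value estimate is assumed. From section \ref{Weyl section} we use only lemma \ref{Holder}, which does not involve $t$.

\subsection{The height zeta function}

Let
\begin{equation*}
\rho(X,Y)=\frac{R(X,Y)}{X^mY^b},\qquad\mathcal{Z}(w)=\sum_{(\x,\y)\in U(\mathbb{Q})}\mathbf{H}(\x,\y)^{-w}.
\end{equation*}
The conditions defining $U$ are bihomogeneous, and each rational point has four primitive representatives. Hence the sum of $|\x|^{-mw}|\y|^{-bw}$ over all integral vectors lying above $U$ is $4\zeta(mw)\zeta(bw)\mathcal{Z}(w)$. We write $|\x|^{-mw}=mw\int_{|\x|}^\infty X^{-mw-1}\D X$, and similarly for $\y$. For real $w>1$, this gives the identity
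\begin{equation}\label{zeta}
4\zeta(mw)\zeta(bw)\mathcal{Z}(w)=mbw^2\int_1^\infty\!\!\int_1^\infty\rho(X,Y)(X^mY^b)^{1-w}\frac{\D X}X\frac{\D Y}Y,
\end{equation}
in which both sides might be infinite.

\subsection{The major arcs}

Assume that $s>2d$. For $\gcd(a,q)=1$ and $u\in\mathbb{R}$, set
\begin{equation*}
\Sigma(q)=\frac1{q^{r+s}}\sum_{\x,\y\bmod q}e\Big(\frac{a\,\x\cdot\F(\y)}q\Big),\qquad\mathcal{J}(u)=\int_{[-1,1]^{r+s}}e(u\,\x\cdot\F(\y))\D\x\D\y.
\end{equation*}
The first quantity does not depend on $a$. We recall the bounds
\begin{equation}\label{local bounds}
\frac1q\sum_{y\bmod q}e\Big(\frac{hy^d}q\Big)\ll\Big(\frac{\gcd(h,q)}q\Big)^{1/d},\qquad\int_{-1}^1e(uy^d)\D y\ll(1+|u|)^{-1/d}.
\end{equation}
The first is \cite[Theorem 4.2]{Vaughan}, and the second follows from integration by parts. Let $\nu=\min\{r,s/d\}$, so that $\nu>2$. By lemma \ref{Holder}, we have
\begin{align*}
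\Sigma(q)&\ll\Big(\frac1q\sum_{k\mid q}k^{1-s/(dr)}\Big)^r\ll q^{-\nu+\eps},\\
\mathcal{J}(u)&\ll\Big(\int_{-\lambda}^\lambda(1+|uh|)^{-s/(dr)}\D h\Big)^r\ll(1+|u|)^{-\nu+\eps}.
\end{align*}
So $\mathfrak{S}=\sum_{q\geq1}\varphi(q)\Sigma(q)$ and $\mathfrak{J}=\int_{\mathbb{R}}\mathcal{J}(u)\D u$ converge absolutely, and their tails beyond $Q$ are $O(Q^{-\delta})$.

\begin{lemma}\label{major}
If $s>2d$, then
\begin{equation*}
\int_{\mathfrak{M}}S(\alpha)\D\alpha=X^mY^b\big(\mathfrak{S}\mathfrak{J}+O(P^{-\delta})\big).
\end{equation*}
\end{lemma}

\begin{proof}
The vectors with $|\x|\leq X$ and $|\y|\leq Y$ that are omitted from $S$ lie on a fixed hypersurface, so there are $O(X^rY^s/P)$ of them. Let $\alpha=a/q+\beta$ lie on a major arc. The function $\beta\,\x\cdot\F(\y)$ varies by $O(qQ/P)$ on a cube of side $q$. Splitting into classes modulo $q$ and comparing sums with integrals, we get
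\begin{equation*}
S(\alpha)=X^rY^s\big(\Sigma(q)\mathcal{J}(XY^d\beta)+O(Q^2/P)\big).
\end{equation*}
The measure of $\mathfrak{M}$ is $O(Q^3/(XY^d))$, and $Q^5/P=P^{-1/2}$. The lemma follows on integrating and completing the series and the integral.
\end{proof}

\begin{lemma}\label{constant}
If $s>2d$, then
\begin{equation*}
c_{V,\mathbf{H}}=\frac{\mathfrak{S}\mathfrak{J}}{4\zeta(m)\zeta(b)}>0.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\dim V\geq3$. By the Lefschetz theorem, the geometric Picard group is freely generated by the two hyperplane classes, and the Brauer group consists of constant classes. The hyperplane classes are nef. They are not big, because both projections have fibres of positive dimension. So they span the effective cone. As $-K_V$ has class $(m,b)$, Peyre's constant is
\begin{equation*}
c_{V,\mathbf{H}}=\frac1{mb}\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^2\omega_p,
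\end{equation*}
where $\omega_v$ is the Tamagawa volume of $V(\mathbb{Q}_v)$. This is positive since $V(\mathbb{Q})\neq\varnothing$.

The local volumes of a smooth biprojective hypersurface are computed in \cite[\S3]{Schindler}, following \cite[\S5]{Peyre}. One has $\omega_\infty=mb\,\sigma_\infty/4$ and $(1-1/p)^2\omega_p=\sigma_p^*$. Here $\sigma_\infty$ is the density of real solutions in $[-1,1]^{r+s}$, and $\sigma_p^*$ is the density of $p$-adic solutions with $p\nmid\x$ and $p\nmid\y$.

Fourier inversion gives $\sigma_\infty=\mathfrak{J}$. We also have $\mathfrak{S}=\prod_p\sigma_p$, where
\begin{equation*}
\sigma_p=\lim_{k\to\infty}p^k\operatorname{meas}\{(\x,\y)\in\mathbb{Z}_p^{r+s}:p^k\mid\x\cdot\F(\y)\}.
\end{equation*}
By homogeneity, imposing $p\mid\x$ multiplies this limit by $p^{-m}$, imposing $p\mid\y$ multiplies it by $p^{-b}$, and imposing both multiplies it by $p^{-m-b}$. Thus $\sigma_p^*=(1-p^{-m})(1-p^{-b})\sigma_p$, as required.
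\end{proof}

\subsection{Proof of Theorem \ref{Second Theorem}}

Let $V=V_d^n$ with $s$ even.

For $t=s$, the integral in \eqref{admissible} counts the solutions $1\leq y_i\leq Y$ of \eqref{equation V} with $\x=(1,-1,\dots,1,-1)$. Sorting them by the greatest common divisor $k$ of the $y_i$, we see that their number is at most
\begin{equation*}
\sum_{k\leq Y}N_{U,\mathbf{H}}\big((Y/k)^b\big).
\end{equation*}
Since $b\geq1$, this proves (i).

For (ii), note that $S(\alpha)=f(\alpha)^s$, where
\begin{equation*}
f(\alpha)=\sum_{0<|x|\leq X}\sum_{0<|y|\leq Y}e(\alpha xy^d).
\end{equation*}
The symmetry $x\mapsto-x$ shows that $f$ is real, so $S\geq0$. Lemma \ref{major} then gives
\begin{equation*}
\rho(X,Y)\geq\mathfrak{S}\mathfrak{J}-O(X^{-\delta}+Y^{-\delta}),
\end{equation*}
and this holds trivially when $P$ is bounded. By \eqref{zeta} and lemma \ref{constant}, we obtain
\begin{equation*}
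\liminf_{w\to1^+}(w-1)^2\mathcal{Z}(w)\geq c_{V,\mathbf{H}}.
\end{equation*}
If $N_{U,\mathbf{H}}(B)\leq cB\log B$ for all large $B$, then partial summation shows that the left-hand side is at most $c$. This proves (ii).

\section{The asymptotic formula}

We now work under the hypotheses of Theorem \ref{Main Theorem}. They imply that $s>t\geq2d$, so lemmas \ref{major} and \ref{constant} apply.

\subsection{The minor arcs}

\begin{lemma}\label{minor}
We have the bound
\begin{equation*}
\int_{\mathfrak{m}}|S(\alpha)|\D\alpha\ll X^mY^b(XY)^\eps P^{-\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Theta(\alpha)=G_X(\alpha)+X(Z/Y^s)^{1/r}$. Replacing $\mathcal{Y}$ by $\mathcal{B}$ and using \eqref{generic}, we get a first bound
\begin{equation}\label{bound 1}
S(\alpha)\ll Y^sG_X(\alpha)^r+X^rZ\ll Y^s\Theta(\alpha)^r.
\end{equation}

For a second bound, we extend the sum defining $S$ to all $|\x|\leq X$. By \eqref{special}, the error is
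\begin{equation*}
\ll Y^s(1+G_X(\alpha))^m+X^mZ\ll Y^s(1+\Theta(\alpha)^m).
\end{equation*}
Given $\boldsymbol\xi\in[-1/2,1/2]^r$, let $\mathbf{k}\in\mathbb{Z}^r$ be obtained by rounding the coordinates of $X_0\boldsymbol\xi$ towards zero. Then $|\boldsymbol\xi-\mathbf{k}/X_0|\leq1/X_0$, and
\begin{equation*}
\sum_{|\x|\leq X}e(\x\cdot\boldsymbol\xi)\ll\prod_j\min\{X,|\xi_j|^{-1}\}\ll X^r\mu_{\mathbf{k}},\qquad\text{where }\mu_{\mathbf{k}}=\prod_j\frac1{1+|k_j|}.
\end{equation*}
We apply this with $\boldsymbol\xi\equiv\alpha\F(\y)$ modulo $\mathbb{Z}^r$. As $\F(\y)\neq\mathbf{0}$ on $\mathcal{Y}$, the extended sum is
\begin{equation*}
\ll X^r\sum_{|\mathbf{k}|\leq X}\sum_H\mu_{\mathbf{k}}W_{X_0}(\alpha;\mathbf{k}/X_0,H),
\end{equation*}
where $H$ runs over the powers of two with $1\leq H\ll Y^d$. Note that $\sum_{\mathbf{k},H}\mu_{\mathbf{k}}\ll(XY)^\eps$.

Let $E(\alpha)$ be the part of this expression coming from the pairs $(\mathbf{k},H)$ such that $\alpha\in\mathcal{E}(\mathbf{k}/X_0,H)$. For every other pair, we have $X^rW_{X_0}\ll Y^s$. Hence
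\begin{equation}\label{bound 2}
S(\alpha)\ll(XY)^\eps Y^s(1+\Theta(\alpha)^m)+E(\alpha).
\end{equation}
We use \eqref{bound 1} when $\Theta(\alpha)\leq1$ and \eqref{bound 2} otherwise. In both cases,
\begin{equation}\label{bound 3}
S(\alpha)\ll(XY)^\eps Y^s\Theta(\alpha)^m+E(\alpha).
\end{equation}

Lemma \ref{key} gives
\begin{equation*}
\int_{\mathfrak{m}}E(\alpha)\D\alpha\ll X^mY^b(XY)^\eps Q^{-\delta}.
\end{equation*}
Next, lemma \ref{large G} with $\Delta=Q^{1/D}$ shows that $G_X<X/\Delta$ on $\mathfrak{m}$. By \eqref{moment G} and lemma \ref{small ball}, it follows that
\begin{equation*}
\int_{\mathfrak{m}}\Theta(\alpha)^m\D\alpha\ll(X/\Delta)^{m-\kappa}X^\kappa Y^{-d+\eps}+X^mY^{-dm/\kappa+\eps}.
\end{equation*}
Since $\kappa<m$, inserting these two estimates in \eqref{bound 3} proves the lemma.
\end{proof}

\subsection{Fibres of small height}

When one of $X$ and $Y$ is much smaller than the other, we count on each fibre separately.

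\begin{lemma}\label{fibres}
There are piecewise continuous functions $\rho_1$ and $\rho_2$ such that, for all $X,Y\geq1$,
\begin{equation*}
\rho(X,Y)=\rho_1(X)+O(X^DY^{-\delta}),\qquad\rho(X,Y)=\rho_2(Y)+O(Y^DX^{-\delta}).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\x\in\mathcal{X}$. We claim that \eqref{equation V} has
\begin{equation}\label{one fibre}
c_{\x}Y^b+O(|\x|^{O(1)}Y^{b-\delta})
\end{equation}
solutions $\y\in\mathcal{Y}$, where $c_{\x}$ is the product of the singular series and the singular integral of this diagonal equation. By \eqref{local bounds}, the $q$-th term of the series is $O(|\x|^{s/d}q^{1-s/d})$, and the integrand is $O((1+|u|)^{-s/d})$. Thus $c_{\x}\ll|\x|^{s/d}$, and in proving the claim we may assume that $Y$ is large and $\lambda|\x|\leq Y^{1/20}$. We may also replace $\mathcal{Y}$ by $\mathcal{B}$, since $Z\ll Y^{b-\delta}$ by lemma \ref{small ball}.

Consider the arcs $|\alpha-a/q|\leq Y^{1/10-d}$ with $q\leq Y^{1/10}$. The computation in the proof of lemma \ref{major} shows that their contribution has the form \eqref{one fibre}. Outside these arcs, lemma~\ref{Weyl} gives $\gamma(\alpha L_i(\x))\leq Y^{-\eta}$ for every $i$, with a constant $\eta>0$. The remaining contribution is therefore
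\begin{equation*}
\ll Y^{s-\eta(s-t)}\sum_i\int_0^1\gamma(\alpha L_i(\x))^t\D\alpha\ll Y^{b-\eta(s-t)+\eps}.
\end{equation*}
This proves \eqref{one fibre}. The first estimate follows, with $\rho_1(X)=X^{-m}\sum_{\x\in\mathcal{X}}c_{\x}$.

Now fix $\y\in\mathcal{Y}$. The integral solutions $\x$ of \eqref{equation V} form a lattice of rank $m$, which has a basis of vectors of norm $O(Y^d)$. Comparison with a volume shows that it has $c_{\y}X^m+O(Y^{dm}X^{m-1})$ points with $|\x|\leq X$, for some $c_{\y}$ independent of $X$. If one of the $L_i$ vanishes on the lattice, then none of these points lies in $\mathcal{X}$, and we replace $c_{\y}$ by $0$. Otherwise, all but $O(X^{m-1})$ of them lie in $\mathcal{X}$. Summing over $\y$ gives the second estimate.
\end{proof}

\subsection{Proof of Theorem \ref{Main Theorem}}

Let $C=\mathfrak{S}\mathfrak{J}$ and $A=2D/\delta$, where $\delta\leq1\leq D$ are as in lemma \ref{fibres}. In the range $\max\{X,Y\}\leq P^A$, the factor $(XY)^\eps$ in lemma \ref{minor} is harmless. So lemmas \ref{major} and \ref{minor} give, in this range,
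\begin{equation}\label{middle}
\rho(X,Y)=C+O(P^{-\delta_1})
\end{equation}
for some $0<\delta_1\leq1$. Comparing this with lemma \ref{fibres} at $Y=X^A$ and at $X=Y^A$, we find that
\begin{equation}\label{edges}
\rho_1(X)-C\ll X^{-\delta_1},\qquad\rho_2(Y)-C\ll Y^{-\delta_1}.
\end{equation}
We deduce that there is $\delta_2>0$ such that, for all $X,Y\geq1$,
\begin{equation}\label{decomposition}
\rho(X,Y)=C+(\rho_1(X)-C)+(\rho_2(Y)-C)+O\big((XY)^{-\delta_2}\big).
\end{equation}
Indeed, if $\max\{X,Y\}\leq P^A$, this follows from \eqref{middle} and \eqref{edges}. If $Y>X^A$, then $\rho(X,Y)-\rho_1(X)\ll Y^{-\delta/2}$ by lemma \ref{fibres}, while $\rho_2(Y)-C\ll Y^{-\delta_1}$. The case $X>Y^A$ is symmetric.

We insert \eqref{decomposition} in \eqref{zeta} and obtain
\begin{equation*}
\mathcal{Z}(w)=\frac{w^2}{4\zeta(mw)\zeta(bw)}\Big(\frac C{(w-1)^2}+\frac{h_1(w)}{w-1}+h_2(w)\Big).
\end{equation*}
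By \eqref{edges} and \eqref{decomposition}, the functions $h_1$ and $h_2$ are holomorphic and bounded in a half-plane $\Re w>1-\delta_3$ with $0<\delta_3\leq1/4$. The same is true of $1/(\zeta(mw)\zeta(bw))$, because $m,b\geq2$.

Thus $\mathcal{Z}$ is a Dirichlet series with non-negative coefficients, convergent for $\Re w>1$, which continues to this half-plane with polynomial growth. Its only singularity there is a double pole at $w=1$, whose leading coefficient is $c_{V,\mathbf{H}}$ by lemma \ref{constant}. Under these conditions, the Tauberian theorem \cite[Th\'eor\`eme A.1]{CLT} gives
\begin{equation*}
N_{U,\mathbf{H}}(B)=c_{V,\mathbf{H}}B\log B+c'B+O(B^{1-\delta_4})
\end{equation*}
for some $c'\in\mathbb{R}$ and $\delta_4>0$. This is Theorem \ref{Main Theorem}.

\end{document}
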